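\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\St}{\mathbb{S}\mathrm{t}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sph}{\mathfrak{S}}
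\newcommand{\cosph}{\mathfrak{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\begin{abstract}
We extend the sphericalization of Abell\'an and G\"odicke from adjunctions to arbitrary morphisms in a cocomplete locally stable $(\infty,2)$-category. We show that every morphism is a restriction of a spherical one, and that every adjunction is functorially a subquotient of a spherical adjunction. This lets us answer their question about a categorified recollement. The closed part consists of the adjunctions with locally nilpotent twists, and spherical adjunctions form the quotient by it. The category of adjunctions itself admits no recollement with spherical adjunctions as one part, but its derived category does. After inverting motivic equivalences, the open part becomes the category of constructible sheaves of noncommutative motives on the disk. In particular, every perverse sheaf on the disk with one singular point is the $K$-theory of a perverse schober.
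\end{abstract}
\title{Spherical Dilations and the Recollement of Adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X=(L\colon X_+\rightleftarrows X_-\colon R)$ be an adjunction of stable $\infty$-categories. It is \emph{spherical} \cite{AL} when its twist and cotwist
\[
T_+=\cof(\id\to RL),\qquad T_-=\fib(LR\to\id)
\]
are invertible. Spherical adjunctions are the perverse schobers on a disk with one singular point \cite{KS}.

Abell\'an and G\"odicke \cite{AG} showed that $T=(T_+,T_-)$ is a natural endomorphism of $X$. They deduced that the inclusion $\iota\colon\Sph(\St)\to\Adj(\St)$ of spherical adjunctions into all adjunctions has adjoints $\sph\dashv\iota\dashv\cosph$, given by
\[
\sph X=\colim\,(X\xrightarrow{T}X\xrightarrow{T}\cdots),\qquad
\cosph X=\lim\,(\cdots\xrightarrow{T}X\xrightarrow{T}X).
\]
They regard this triple as the open part of a categorified recollement, and they ask for the closed part and for a sheaf-theoretic interpretation. In this paper we strengthen their theorem and answer this question. Our stable categories are small and idempotent complete.

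The main difficulty is that the unit $X\to\sph X$ is not controlled by its kernel and cokernel: both can vanish without the unit being invertible (Example~\ref{ex:uhf}). We overcome this by resolving $X$ by adjunctions that embed into their sphericalizations. These come from sphericalizing a bare functor (see Theorem~\ref{thm:dilation}).

\begin{introthm}\label{A}
Let $\bA$ be a cocomplete locally stable $(\infty,2)$-category.
\begin{enumerate}
\item The functor $\Sph(\bA)\to\Fun([1],\bA)$ that retains only the right adjoint has a left adjoint, and the unit is pointwise fully faithful. Thus every morphism in $\bA$ is a restriction of a spherical morphism.
\item For every $X\in\Adj(\bA)$ there is a natural diagram of adjunctions
\[
X\longleftarrow PX\longrightarrow\sph PX
\]
in which the left map is pointwise a reflective localization and the right map is pointwise fully faithful.
\end{enumerate}
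\end{introthm}

Let $\Nil(\St)\subset\Adj(\St)$ consist of the adjunctions in which every object is annihilated by a power of $T$. We call a functor \emph{localizing} if it preserves zero objects and fiber-cofiber sequences. In $\Adj(\St)$ these sequences are the pointwise Verdier sequences, up to idempotent completion. Theorem~\ref{A} gives $\sph$ a second universal property, which singles out $\Nil(\St)$ as the closed part (see Theorem~\ref{thm:quotient} and Proposition~\ref{prop:monads}).

\begin{introthm}\label{B}
Sphericalization exhibits $\Sph(\St)$ as the quotient $\Adj(\St)/\Nil(\St)$: a localizing functor from $\Adj(\St)$ to a pointed $(\infty,2)$-category factors through $\sph$, necessarily uniquely, if and only if it annihilates $\Nil(\St)$. If the functor preserves filtered colimits, it suffices that it annihilate the identity adjunctions. Moreover, $\Nil(\St)$ is equivalent to the $(\infty,2)$-category of exact monads with locally nilpotent twist.
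\end{introthm}

One might now hope that $\Adj(\St)$ is literally glued from two parts. This is false for every choice of complement. As for quasi-coherent sheaves on $\mathbf G_m\subset\mathbf A^1$, one must pass to derived categories. We write $\cD(\cX)$ for the target of the universal stable localizing invariant of $\cX$ that preserves filtered colimits. The next result combines Proposition~\ref{prop:nogo} and Theorem~\ref{thm:recollement}.

\begin{introthm}\label{C}
Neither $\Adj(\St)$ nor its opposite admits a recollement in which the spherical adjunctions form one of the two parts. On the other hand,
\[
\cD(\Nil(\St))\longrightarrow\cD(\Adj(\St))\xrightarrow{\ \sph\ }\cD(\Sph(\St))
\]
extends to a recollement of stable $\infty$-categories. In particular, the first functor is fully faithful and its image is the kernel of the second.
\end{introthm}

To see sheaves, we invert the morphisms that are pointwise equivalences in the category $\Mot$ of noncommutative motives \cite{BGT}. We indicate this localization by a subscript $\mot$. Let $\sQ$ be the free category on the quiver $+\rightleftarrows-$. All three terms can then be computed (see Theorem~\ref{thm:sheaves} and Corollary~\ref{cor:K}).

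\begin{introthm}\label{D}
Taking motives induces an equivalence $\Adj(\St)_\mot\simeq\Fun(\sQ,\Mot)$. The open and closed parts embed fully faithfully into this category, and
\[
\Sph(\St)_\mot\simeq\Cons(\bC,0;\Mot),\qquad
\Nil(\St)_\mot\simeq\{(V\in\Mot,\ t\colon V\to V)\mid V[t^{-1}]=0\},
\]
where $\Cons$ denotes constructible sheaves. Every constructible sheaf of spectra on $(\bC,0)$ is the $K$-theory of a spherical adjunction.
\end{introthm}

The statements about constructible sheaves also hold on $\bC^n$ with its coordinate stratification.

\subsection*{Relation to the literature and future directions}
The closest earlier work is \cite{AG}, together with the paper of Gammage, Hilburn and Mazel-Gee \cite{GHM}. Both describe the free spherical adjunctions on one object. These are the values of the left adjoint of Theorem~\ref{A} on the identity of $\Sp^\omega$ and on $0\to\Sp^\omega$. Our computational input, Proposition~\ref{prop:key}, can also be extracted from their Dold--Kan descriptions; we prove it directly. Monads with invertible twist are studied by Christ \cite{Chr} and Okitani \cite{Oki}. The latter relates them to a different quotient, namely that of $\Sph$ by local systems.

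Constructions that freely adjoin adjoints appear in \cite{DPP,RR,Abe}. The adjunction $PX$ is a lax morphism classifier, and the proof of Lemma~\ref{lem:qu} adapts an argument of Blackwell, Kelly and Power \cite{BKP}. We borrow the word \emph{dilation} from Sz.-Nagy's theorem that every contraction is a compression of a unitary operator \cite{SzN}. The recollement in Theorem~\ref{C} is modeled on local cohomology \cite{DG}. Theorem~\ref{D} relies on the theorem of Ramzi, Sosnilo and Winges \cite{RSW} that $\Mot$ is a localization of $\St$.

We do not treat surfaces with several singular points. There the twists need not commute, and an analogue of Theorem~\ref{D} would require a replacement for the telescope.

\subsection*{Notation and background}
From here on we drop the symbol $\infty$ from our terminology.

\noindent\textbf{Stable categories.}
\begin{itemize}
\item $\St$ is the $2$-category of small idempotent complete stable categories. It is compactly generated and symmetric monoidal, with unit the category $\Sp^\omega$ of finite spectra. We write $\hom$ for mapping spectra. Generation always means generation as a thick subcategory.
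\item A \emph{decomposition} $(\cA,\cB)$ of $\cC\in\St$ is a pair of thick subcategories that generate $\cC$ and satisfy $\hom(\cA,\cB)=0$. In this case $\cA={}^\perp\cB$ is coreflective, $\cB$ is reflective, and the functors $\cA\to\cC/\cB$ and $\cB\to\cC/\cA$ are equivalences.
\item An \emph{exact sequence} in a pointed category is a sequence that is both a fiber and a cofiber sequence. In $\St$ these are the cofiber sequences whose first map is fully faithful, and they are closed under retracts and filtered colimits. A functor is \emph{localizing} if it preserves zero objects and exact sequences, and \emph{finitary} if it preserves filtered colimits.
\end{itemize}

\noindent\textbf{Locally stable $2$-categories.}
\begin{itemize}
\item A \emph{locally stable} $2$-category is one enriched in idempotent complete stable categories. It is \emph{cocomplete} if it has all small $\St$-weighted colimits; see \cite{Hei} for these and for enriched Kan extensions.
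\item A \emph{reflective embedding} in a $2$-category is a morphism having a left adjoint with invertible counit. \emph{Coreflective embeddings} are dual. Both are representably fully faithful and are preserved by all $2$-functors.
\item A morphism of diagrams has an adjoint if its components do and the mates of its naturality squares are invertible \cite[\S4]{Hau}. In particular:
\begin{itemize}
\item[$(*)$] a pointwise reflective embedding of $\St$-valued diagrams is a reflective embedding if the left orthogonals of the images form a subdiagram.
\end{itemize}
\item $\Adj$ is the walking adjunction $l\colon+\rightleftarrows-\colon r$ of \cite{SS,RV}. Its underlying category is $\sQ$, and $\Adj(\bA)=\Fun(\Adj,\bA)$. We put $\cW(b,a)=\Sigma^\infty_1\Adj(b,a)$, where $\Sigma_1^\infty$ is the free idempotent complete stable category functor. Thus $Y_b=\cW(b,-)\in\Adj(\St)$ corepresents $X\mapsto X_b$.
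\item A \emph{subadjunction} of $X\in\Adj(\St)$ is a pair of thick subcategories closed under $L$ and $R$.
\end{itemize}

\noindent\textbf{Known results on adjunctions.}
\begin{itemize}
\item[(R1)] Restriction $r^*\colon\Adj(\bA)\to\Fun([1],\bA)$ is the inclusion of the locally full sub-$2$-category of right adjoints and of squares with invertible mate \cite[\S4]{Hau}, \cite[Thm.~B.1]{GHM}.
\item[(R2)] $T$ is a natural endomorphism of the identity of $\Adj(\bA)$, induced by an endomorphism of the generic adjunction in $\cW$. The formulas above define adjoints $\sph\dashv\iota\dashv\cosph$ whenever the (co)limits exist \cite[\S2]{AG}. See also Remark~\ref{rem:sign}.
\item[(R3)] In a spherical adjunction, $R\dashv T^{-1}L$ \cite[\S2.5]{DKSS}, \cite[\S3]{AG}.
\end{itemize}

\section{The dilation construction}\label{sec:dilation}
Let $\bA$ be cocomplete and locally stable. We need one computation in the walking adjunction, which we postpone to Section~\ref{sec:twist}.

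\begin{prop}\label{prop:key}
Let $a,b\in\{+,-\}$.
\begin{enumerate}
\item Postcomposition with the generic (co)twist is a reflective embedding $T\colon\cW(b,a)\to\cW(b,a)$.
\item List the objects $w_0,w_1,\dots$ of $\Adj(b,a)$ by word length. Let $\cW_n\subset\cW(b,a)$ be generated by $w_0,\dots,w_n$. Then $w_n$ induces an equivalence $\Sp^\omega\simeq\cW_n/\cW_{n-1}$.
\end{enumerate}
\end{prop}

\begin{const}
The functor $r^*$ has a left adjoint $r_!$, given by left Kan extension. For a morphism $F\colon F_-\to F_+$ in $\bA$, the object $(r_!F)_a$ is the colimit $W_a\otimes F$ weighted by
\[
W_a=\bigl(\cW(+,a)\xrightarrow{-\circ r}\cW(-,a)\bigr)\in\Fun([1]^\op,\St).
\]
Explicitly,
\[
(r_!F)_a=\cW(+,a)\otimes F_+\ \amalg_{\cW(+,a)\otimes F_-}\ \cW(-,a)\otimes F_-.
\]
The functor $V\mapsto V\otimes F$ on weights is locally exact and preserves colimits. Hence the (co)twist of $r_!F$ is induced by $T\colon W_a\to W_a$. The unit $u\colon F\to r^*r_!F$ is induced by the maps $h_a\to W_a$ that select $\id_a$. Here $h_+=(\Sp^\omega\xrightarrow{=}\Sp^\omega)$ and $h_-=(0\to\Sp^\omega)$ are the representable weights.
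\end{const}

\begin{lem}\label{lem:weights}
The morphism $u\colon F_a\to(r_!F)_a$ is a coreflective embedding. The morphisms $T\colon(r_!F)_a\to(r_!F)_a$ and $(r_!F)_a\to(\sph r_!F)_a$ are reflective embeddings. All three adjoints are natural in $F$.
\end{lem}
\begin{proof}
It suffices to prove the corresponding statements in the $2$-category of weights.

The objects $\id_+$, $r$ and $\id_-$ have no nonidentity endomorphisms in $\Adj$, and all sets of $2$-cells in $\Adj$ are finite. So $h_a\to W_a$ is pointwise fully faithful, and the nonzero components have right adjoints $\hom(\id_+,-)$, $\hom(r,-)$ and $\hom(\id_-,-)$. We test the mates on generators $x\in\Adj(+,a)$. For $a=+$ the mate is $\hom(\id_+,x)\to\hom(r,xr)$. It is invertible because $\id_+$ and $r$ are initial in their mapping categories. For $a=-$ the mate is $0\to\hom(\id_-,xr)$. It is invertible because there is no $2$-cell $\id_-\to(lr)^n$ for $n>0$.

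The map $T\colon W_a\to W_a$ is pointwise a reflective embedding by Proposition~\ref{prop:key}. If $x\in\cW(+,a)$ is left orthogonal to the image of $T$, then so is $xr$, since
\[
\hom(xr,Ty)\simeq\hom(x,Tyl)=0.
\]
Thus $(*)$ applies.

Finally, $\colim(W_a\xrightarrow{T}W_a\to\cdots)$ is pointwise an increasing union of full subcategories. The initial stage is reflective in every later stage, and hence in the union. Its left orthogonal is the union of its left orthogonals in the stages, so $(*)$ applies again.
\end{proof}

For $X\in\Adj(\bA)$ we put $PX=r_!r^*X$, and we write $q\colon PX\to X$ for the counit, so that $qu\simeq\id$. The map $u$ commutes with $R$, but in general not with $L$. Let $\mu\colon Lu\to uL$ be the mate. Since $q$ is a morphism of adjunctions and mates compose, $q\mu$ is invertible.

\begin{lem}\label{lem:qu}
For $a=\pm$, the morphism $q\colon(PX)_a\to X_a$ is left adjoint to $u$.
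\end{lem}
\begin{proof}
Suppose first that $\bA=\St$. Let $Z_a$ be the category of triples $(p,x,f)$, where $p\in(PX)_a$, $x\in X_a$, and $f\colon p\to ux$ is a map such that $qf$ is invertible. Its mapping spectra are
\[
\hom(p,p')\times_{\hom(p,ux')}\hom(x,x').
\]
Applying $R$ componentwise gives a functor $Z_-\to Z_+$. For $(p,x,f)\in Z_+$, the triple $(Lp,Lx,\mu_x\circ Lf)$ lies in $Z_-$. The units at $p$ and $x$ define a map
\[
(p,x,f)\to R(Lp,Lx,\mu_x\circ Lf).
\]
This is a unit of an adjunction, because it induces an equivalence on each of the three terms of the pullback. By (R1), $Z$ is an adjunction and its projections to $PX$ and $X$ are morphisms of adjunctions.

The map $r^*X\to r^*Z$ given by $x\mapsto(ux,x,\id)$ extends to a morphism $PX\to Z$, whose projections are $\id$ and $q$. This yields a transformation $\theta\colon\id\to uq$ such that $\theta u$ and $q\theta$ are invertible. As $u$ is fully faithful, $\theta$ is the unit of an adjunction $q\dashv u$ by \cite[Prop.~5.2.7.4]{HTT}.

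For general $\bA$, associativity of weighted colimits shows that $(PX)_a$ is the colimit of $X$ weighted by $b\mapsto(PY_b)_a$. The morphisms $q$ and $u$ are induced by the corresponding maps between this weight and $b\mapsto(Y_b)_a$. These maps of weights are pointwise adjoint by the first case. The kernels of $q$ form a subdiagram, so they are adjoint by $(*)$.
\end{proof}

\begin{thm}\label{thm:dilation}
The functor $\sph r_!$ is left adjoint to $r^*\colon\Sph(\bA)\to\Fun([1],\bA)$. Each component of the unit is a coreflective embedding followed by a reflective embedding. For $X\in\Adj(\bA)$, the components of $q\colon PX\to X$ have fully faithful right adjoints, and those of $PX\to\sph PX$ are reflective embeddings.
\end{thm}
\begin{proof}
Compose the adjunctions $r_!\dashv r^*$ and $\sph\dashv\iota$, and apply Lemmas~\ref{lem:weights} and~\ref{lem:qu}.
\end{proof}

\begin{rem}
Reversing $2$-cells gives the same result for the functor that retains $L$. Reversing $1$-cells gives a right adjoint when $\bA$ is complete. In $\St$, the word ``subquotient'' cannot be improved to ``subobject'' or ``quotient''. Indeed, $T$ is fully faithful on a subadjunction of a spherical adjunction, and its image generates any quotient of one. A nonzero identity adjunction has $T=0$, so it is neither.
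\end{rem}

From now on $\bA=\St$. We turn the dilation into a resolution that is exact in $X$.

\begin{const}\label{const:res}
Put $P_0X=PX$, $P_1X=\ker(q)$ and $N_iX=\cof(P_iX\to\sph P_iX)$. We obtain a natural diagram
\begin{equation}\label{eq:res}
\begin{tikzcd}
P_1X\ar[r]\ar[d]&P_0X\ar[r]\ar[d]&X\ar[d]\\
\sph P_1X\ar[r]\ar[d]&\sph P_0X\ar[r]\ar[d]&\sph X\\
N_1X\ar[r]&N_0X.
\end{tikzcd}
\end{equation}
The first row is exact by Lemma~\ref{lem:qu}. The functor $\sph$ is a sequential colimit of identity functors, hence finitary and localizing, so the second row is exact. Since $T$ is fully faithful on $P_0X$ and on its subadjunction $P_1X$, the first two columns are exact. Moreover,
\begin{equation}\label{eq:N}
N_iX\simeq\colim_n\ P_iX/T^nP_iX,
\end{equation}
so $N_iX$ belongs to $\Nil(\St)$.
\end{const}

Kernels and cokernels of maps between exact sequences in $\St$ need not form exact sequences. To control $P_1$ and $N_1$ we use the following decomposition.

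\begin{lem}\label{lem:wold}
For $c\in X_+$ put $\kappa c=\fib(\mu_c\colon Luc\to uLc)$. Let $\cG_-$ be generated by the objects $\kappa c$, and $\cG_+$ by the objects $R\kappa c$. Then $(T(P_1X)_a,\cG_a)$ is a decomposition of $(P_1X)_a$.
\end{lem}
\begin{proof}
We abbreviate $P_iX$ to $P_i$. By Lemma~\ref{lem:qu}, $(P_1,uX)$ is pointwise a decomposition of $P_0$. The objects $\kappa c$ lie in $P_1$ because $q\mu$ is invertible.

We first prove orthogonality. Let $p\in(P_1)_-$. Then $\hom(Tp,uLc)=0$, as $Tp$ lies in $P_1$. Since $P_0$ is a subadjunction of the spherical adjunction $\sph P_0$, (R3) gives
\[
\hom(Tp,Luc)\simeq\hom(Rp,uc)=0.
\]
Hence $\hom(Tp,\kappa c)=0$. For $p\in(P_1)_+$ it follows that $\hom(Tp,R\kappa c)\simeq\hom(TLp,\kappa c)=0$.

Now let $K_a\subset(P_1)_a$ be generated by $T(P_1)_a$ and $\cG_a$. The pair $K$ is closed under $R$. It is closed under $L$ because of the fiber sequence $T\kappa c\to LR\kappa c\to\kappa c$. The fiber sequence $\kappa c\to Luc\to uLc$ then shows that the categories generated by $K_a$ and $uX_a$ form a subadjunction of $P_0$. It contains $uX$, so the identity of $P_0=r_!r^*X$ factors through it. Thus $(K_a,uX_a)$ is a decomposition of $(P_0)_a$, and $K_a={}^\perp uX_a=(P_1)_a$.
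\end{proof}

\begin{prop}\label{prop:exact}
The functors $P_0$, $P_1$, $N_0$ and $N_1$ are finitary and localizing.
\end{prop}
\begin{proof}
The functor $P_0=r_!r^*$ preserves colimits. To see that it is localizing, let $f\colon X'\to X$ be pointwise fully faithful. After Ind-completion, the components of $f$ have colimit-preserving right adjoints $f^R$. The mate $Rf^R\to f^RR$ is conjugate to $Lf\to fL$ and is therefore invertible. So $\Ind(r^*f)$ is a coreflective embedding in $\Fun([1],\mathrm{Pr}^L_{\mathrm{st}})$, and the $2$-functor $W_a\otimes-$ carries it to a coreflective embedding. Since $\Ind\colon\St\to\mathrm{Pr}^L_{\mathrm{st}}$ preserves tensor products and colimits, this embedding is $\Ind((P_0f)_a)$. Hence $P_0f$ is pointwise fully faithful, as required.

For the other functors we use a retract argument. Suppose that two subfunctors $\cA,\cB$ of an $\St$-valued functor $\cC$ form a decomposition at every object. The equivalences $\cA\simeq\cC/\cB$ and $\cB\simeq\cC/\cA$ exhibit these functors as retracts of $\cC$. They are therefore finitary and localizing if $\cC$ is.

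Applying this to $((P_1X)_a,uX_a)$ settles $P_1$. The categories $\cG_a$ of Lemma~\ref{lem:wold} are preserved by morphisms of adjunctions. As $T$ is fully faithful on $P_1X$, iterating that lemma gives decompositions
\[
\bigl(T^n(P_1X)_a,\ \langle\cG_a,T\cG_a,\dots,T^{n-1}\cG_a\rangle\bigr)
\]
of $(P_1X)_a$ by subfunctors. So $P_1/T^nP_1$ is finitary and localizing. For $P_0$, the left orthogonal of $T(P_0X)_a$ is the kernel of the left adjoint of $T$, which is a subfunctor by Lemma~\ref{lem:weights}. The same iteration, with the two sides exchanged, handles $P_0/T^nP_0$. We conclude by \eqref{eq:N}.
\end{proof}

\section{The closed part}
An object becomes zero in a sequential colimit in $\St$ exactly when it becomes zero at a finite stage. Therefore $\Nil(\St)=\ker\sph$. It is closed under colimits, finite limits and extensions. In an abelian category, one identifies an exact reflection with the quotient by its kernel by looking at the kernel and cokernel of the unit. That argument is not available here.

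\begin{ex}\label{ex:uhf}
Let $k$ be a field, and let $X$ be given by extension and restriction of scalars along $k\to k^3$ on perfect complexes. Then $T_+=k^2\otimes-$, and $T_-$ sends each simple module to the sum of the other two. Both functors are conservative and have generating image. So $X\to\sph X$ has zero kernel and zero cokernel. It is not invertible, since the endomorphism ring of $k$ in $(\sph X)_+$ is $\colim_nM_{2^n}(k)$.
\end{ex}

\begin{thm}\label{thm:quotient}
Let $E$ be a localizing functor from $\Adj(\St)$ to a pointed category. The following are equivalent:
\begin{enumerate}
\item $E$ inverts $X\to\sph X$ for all $X$;
\item $E$ annihilates $\Nil(\St)$.
\end{enumerate}
If $E$ is finitary, they are also equivalent to:
\begin{enumerate}
\item[(3)] $E$ annihilates the identity adjunction of every $\cC\in\St$.
\end{enumerate}
Consequently, for any pointed $2$-category $\mathbb E$, precomposition with $\sph$ identifies localizing $2$-functors $\Sph(\St)\to\mathbb E$ with localizing $2$-functors $\Adj(\St)\to\mathbb E$ that annihilate $\Nil(\St)$.
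\end{thm}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (2) and apply $E$ to \eqref{eq:res}. The first two columns become fiber sequences with zero base, so $EP_iX\to E\sph P_iX$ is invertible. The first two rows become cofiber sequences, and (1) follows.

Assume (3), with $E$ finitary. An object $X\in\Nil(\St)$ is the union of its subadjunctions $\ker T^n$. On $\ker T^{n+1}/\ker T^n$ the twist and cotwist vanish. This quotient is therefore an adjoint equivalence, and so is equivalent to an identity adjunction. By induction $E(\ker T^n)=0$ for all $n$, whence $EX=0$.

Finally, $\sph$ is a reflective localization of $2$-categories. Precomposition with it is thus fully faithful, with image the functors satisfying (1). The last claim follows because $\sph$ and $\iota$ are localizing.
\end{proof}

A monad $M$ on $\cC\in\St$ has a twist $\cof(\id\to M)$. We call it \emph{locally nilpotent} if every object of $\cC$ is annihilated by one of its powers.

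\begin{prop}\label{prop:monads}
The functor $X\mapsto(X_+,RL)$ identifies $\Nil(\St)$ with the full sub-$2$-category of $\Fun(B\Delta_+,\St)$ on the monads with locally nilpotent twist.
\end{prop}
\begin{proof}
Restriction along the full inclusion $B\Delta_+\subset\Adj$ of the object $+$ has a fully faithful left adjoint $\Kl$. By its universal property, $\Kl(\cC)_-$ is generated by $L\cC$. Since $TL\simeq LT$, the functor $\Kl$ carries monads with locally nilpotent twist into $\Nil(\St)$.

Let $X\in\Nil(\St)$, and consider the counit $f\colon\Kl(X_+)\to X$. The component $f_+$ is an equivalence. The formula $\hom(Lc,d)\simeq\hom(c,Rd)$ then shows that $f_-$ is fully faithful. The fiber sequence $Td\to LRd\to d$ shows, by induction on the least $n$ with $T^nd=0$, that $X_-$ is generated by $LX_+$. So $f_-$ is an equivalence.
\end{proof}

\begin{rem}
The theory of Smith ideals in \cite[\S1]{GHM} gives a monoidal equivalence $\cW(+,+)\simeq\Sigma^\infty_1\bZ_{\leq0}$ under which $T[-1]$ corresponds to $-1$. As a module over this category, $\Sigma^\infty_1\bZ$ is the union of the free modules $\Sigma^\infty_1\bZ_{\leq n}$. Base change to $\Sigma^\infty_1\bZ$ is therefore the telescope of $T[-1]$, and Proposition~\ref{prop:monads} becomes
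\[
\Nil(\St)\simeq\ker\bigl(\mathrm{Mod}_{\Sigma^\infty_1\bZ_{\leq0}}(\St)\to\mathrm{Mod}_{\Sigma^\infty_1\bZ}(\St)\bigr).
\]
In the geometric language of the introduction of \cite{AG}, these are the quasi-coherent sheaves of categories on $\mathbf A^1/\mathbf A^1$ that vanish on $\mathbf A^1/\mathbf G_m$.
\end{rem}

\section{The recollement}
Following \cite[Def.~A.8.1]{HA}, a \emph{recollement} of a pointed category with finite limits consists of two full subcategories $\cC_0,\cC_1$ with left exact reflections $L_0,L_1$, such that $L_1\cC_0=0$ and $L_0,L_1$ are jointly conservative. In this case $\cC_0=\ker L_1$: if $L_1X=0$, then both reflections invert $X\to L_0X$.

\begin{prop}\label{prop:nogo}
In no recollement of the underlying category of $\Adj(\St)$, or of its opposite, is $\cC_0$ or $\cC_1$ the subcategory of spherical adjunctions.
\end{prop}
\begin{proof}
Let $Y=Y_+$. Its endomorphism $T$ is fully faithful. It is not invertible, since $\hom(\id_+,Ty)=0$ for all $y$, the object $\id_+$ being initial in $\Adj(+,+)$. We thus have an exact sequence $Y\to\sph Y\to Y_\infty$, where $Y_\infty=\colim_nY/T^nY$ is a nonzero object of $\Nil(\St)$.

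Suppose that $\cC_0$ consists of the spherical adjunctions. Then $L_0$ is $\sph$ or, in the opposite category, $\cosph$. By naturality of $T$ and the Yoneda lemma, both functors invert $T\colon X\to X$ for every $X$. We view $L_1$ as a functor $E$ on $\Adj(\St)$ that annihilates $\sph Y$ and preserves fibers or cofibers, respectively. Loop objects and suspensions in $\Adj(\St)$ are zero. In the first case $EY\simeq\Omega EY_\infty\simeq E(\Omega Y_\infty)=0$, and in the second $EY_\infty\simeq\Sigma EY\simeq E(\Sigma Y)=0$. Hence $L_0$ and $L_1$ both invert the endomorphism $T$ of $Y$, respectively of $Y_\infty$. Neither endomorphism is invertible, a contradiction.

Suppose that $\cC_1$ consists of the spherical adjunctions. Then $\ker\sph$ is closed under limits or, in the opposite case, $\ker\cosph$ is closed under colimits. The adjunctions $Y/T^nY$ lie in both kernels. Their product is not in $\ker\sph$, because no power of $T$ annihilates the object $(\id_+)_n$. Their colimit $Y_\infty$ is not in $\ker\cosph$, because it receives a nonzero map from $\sph Y$.
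\end{proof}

\begin{defn}
Let $\cX$ be the underlying category of $\Nil(\St)$, $\Adj(\St)$ or $\Sph(\St)$. Its \emph{derived category} is a presentable stable category $\cD(\cX)$ with a finitary localizing functor $[-]\colon\cX\to\cD(\cX)$ that is universal in the following sense. For every presentable stable $\cE$, restriction along $[-]$ identifies colimit-preserving functors $\cD(\cX)\to\cE$ with finitary localizing functors $\cX\to\cE$.
\end{defn}

For $\cX=\St$ the same definition gives $\Mot$, and existence follows as in \cite{BGT}. Namely, the three categories are compactly generated, by the objects $(Y_b/T^nY_b)\otimes\cC$, $Y_b\otimes\cC$ and $\sph Y_b\otimes\cC$ respectively, with $\cC\in\St$ compact. So $\Fun((\cX^\omega)^\op,\Sp)$ receives the universal finitary functor. Exact sequences in $\cX$ form an accessible category, hence are filtered colimits of members of a small set. We obtain $\cD(\cX)$ by forcing $[0]$ to vanish and these sequences to become cofiber sequences.

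We omit $\St$ from the notation. The inclusion of $\Nil(\St)$ and the functors $\sph$ and $\iota$ are finitary and localizing. They induce colimit-preserving functors
\[
i\colon\cD(\Nil)\to\cD(\Adj),\qquad j^*\colon\cD(\Adj)\rightleftarrows\cD(\Sph)\colon j_*.
\]
Natural transformations descend too, so $j^*\dashv j_*$ and $j_*$ is fully faithful. By Proposition~\ref{prop:exact} there is also a colimit-preserving functor
\[
\Gamma\colon\cD(\Adj)\to\cD(\Nil),\qquad\Gamma[X]=\fib([N_1X]\to[N_0X]).
\]

\begin{thm}\label{thm:recollement}
The functor $i$ is fully faithful with image $\ker j^*$. There are adjunctions $i\dashv\Gamma\dashv\Lambda$ and $j^*\dashv j_*\dashv j^!$, and cofiber sequences
\[
i\Gamma\to\id\to j_*j^*,\qquad j_*j^!\to\id\to\Lambda\Gamma.
\]
The images of the fully faithful functors $j_*$ and $\Lambda$ form a recollement of $\cD(\Adj)$.
\end{thm}
\begin{proof}
Apply $[-]$ to the upper left square of \eqref{eq:res} and compute the total cofiber in two ways. This gives a natural equivalence
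\[
\cof([N_1X]\to[N_0X])\simeq\cof([X]\to[\sph X])
\]
in $\cD(\Adj)$. By the universal property, $i\Gamma\simeq\fib(\id\to j_*j^*)$.

Now let $X\in\Nil(\St)$. The second row of \eqref{eq:res} shows that $\sph P_1X\simeq\sph P_0X$. The chain of subadjunctions $P_1X\subset P_0X\subset\sph P_0X$ therefore gives a natural exact sequence
\begin{equation}\label{eq:nilres}
X\to N_1X\to N_0X.
\end{equation}
All three of its terms lie in $\Nil(\St)$, so $\Gamma i\simeq\id$. Since $j^*i=0$, the functors $i$ and $\Gamma$ restrict to inverse equivalences between $\cD(\Nil)$ and $\ker j^*$.

The remaining claims are formal (cf.\ \cite{BG}). The functor $\fib(\id\to j_*j^*)$ is the coreflection onto $\ker j^*$. Hence $i\dashv\Gamma$, and $\ker\Gamma$ is the image of $j_*$. The functors $\Gamma$ and $j_*$ preserve colimits, so they have right adjoints $\Lambda$ and $j^!$, and $\Lambda$ is fully faithful because $i$ is. The fiber of $\id\to\Lambda\Gamma$ is the coreflection onto $\ker\Gamma$, which is $j_*j^!$. Finally, the first cofiber sequence shows that $j^*$ and $\Gamma$ are jointly conservative.
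\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:nogo} shows that $\cosph$ is not finitary. Its role in the derived recollement is taken by $j^!$, and the counit $\cosph X\to X$ provides a comparison map $[\cosph X]\to j^![X]$.
\end{rem}

\section{Constructible sheaves of motives}
Let $U\colon\St\to\Mot$ be the universal finitary localizing invariant. The maps it inverts are called \emph{motivic equivalences}. We use the following results.
\begin{itemize}
\item[(M1)] The functor $U$ is symmetric monoidal and exhibits $\Mot$ as the localization of $\St$ at the motivic equivalences \cite[Thm.~1.5]{RSW}.
\item[(M2)] With these weak equivalences, and with the fully faithful functors as cofibrations, $\St$ is a category of cofibrant objects \cite[Prop.~2.8]{RSW}.
\item[(M3)] The localization of a category of cofibrant objects has finite colimits, and each of its morphisms is equivalent to the image of a morphism. A functor out of the localization preserves finite colimits if and only if its restriction preserves the initial object and pushouts along cofibrations \cite[\S7.5]{Cis}.
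\item[(M4)] Nonconnective $K$-theory $K\colon\Mot\to\Sp$ has a section \cite[Lem.~1.7]{RSW}.
\end{itemize}

For a diagram $V\colon\sQ\to\cE$ in a stable category, put $t_+=rl-1$ and $t_-=lr-1$. If $V=UX$ for an adjunction $X$, then $t_\pm\simeq U(T_\pm)$ by additivity.

We describe constructible sheaves through exit paths, so that $\Cons(\bC,0;\cE)=\Fun((B\bZ)^\triangleleft,\cE)$. The next lemma is the stable form of the classical quiver description of perverse sheaves \cite{GGM}.

\begin{lem}\label{lem:cons}
The category $\Cons(\bC,0;\cE)$ is equivalent to the full subcategory of $\Fun(\sQ,\cE)$ on which $t_+$ and $t_-$ are invertible.
\end{lem}
\begin{proof}
A functor $(B\bZ)^\triangleleft\to\cE$ consists of an object $V_-$, an automorphism $m$ of it, a map $s\colon F\to V_-$, and a nullhomotopy of $(1-m)s$. On passing to $V_+=\cof(s)$, the last two data become a factorization of $1-m$ as $V_-\xrightarrow{r}V_+\xrightarrow{l}V_-$. We obtain the category of diagrams for which $m=1-lr$ is invertible. In that case $1-rl$ has the inverse $1+rm^{-1}l$.
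\end{proof}

\begin{const}\label{const:cone}
Factor the fold map as $\Sp^\omega\oplus\Sp^\omega\to\cI\to\Sp^\omega$, a fully faithful functor followed by a motivic equivalence. Tensoring with an adjunction $X$ preserves both properties pointwise. A morphism $f\colon X\to X'$ therefore factors through its mapping cylinder $(X\otimes\cI)\amalg_XX'$, as a pointwise fully faithful map followed by a pointwise motivic equivalence. The other axioms can be checked pointwise, so $\Adj(\St)$ is a category of cofibrant objects.

Let $\Cone(f)$ be the quotient of the mapping cylinder by the source $X$. It is functorial in $f$ and satisfies $U\Cone(f)\simeq\cof(Uf)$. It lies in $\Nil(\St)$ if $X$ and $X'$ do.
\end{const}

\begin{thm}\label{thm:sheaves}
The functor $U$ induces an equivalence $G\colon\Adj(\St)_\mot\to\Fun(\sQ,\Mot)$. The functors from $\Sph(\St)_\mot$ and $\Nil(\St)_\mot$ to this category are fully faithful. The image of the first is $\Cons(\bC,0;\Mot)$. The image of the second is the kernel of the reflection onto the first, and is equivalent to the category of motives $V$ with an endomorphism $t$ such that $V[t^{-1}]=0$.
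\end{thm}
\begin{proof}
Write $\cH=\Adj(\St)_\mot$.

\emph{Step 1: all adjunctions.} By (M3), $\cH$ has finite colimits, and $G$ preserves them and is conservative. The functor $Y_b\otimes-$ and its right adjoint $X\mapsto X_b$ preserve motivic equivalences. By (M1) they descend to an adjunction, with left adjoint $F_b\colon\Mot\to\cH$. Let $F'_b\colon\Mot\to\Fun(\sQ,\Mot)$ be left adjoint to evaluation at $b$. At the object $a$, the comparison map $F_b'M\to GF_bM$ is
\[
\bigoplus_{w\in\sQ(b,a)}M\longrightarrow U\cW(b,a)\otimes M.
\]
It is invertible by Proposition~\ref{prop:key}(2), since $U$ is finitary and localizing.

Let $\cH_0\subset\cH$ consist of those $X$ for which $\Map(X,X')\to\Map(GX,GX')$ is an equivalence for all $X'$. It is closed under finite colimits, and we have just shown that it contains all $F_bM$. As $\sQ$ is free on a quiver, every diagram $V$ is the cofiber of a map
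\[
F'_-V_+\oplus F'_+V_-\longrightarrow F'_+V_+\oplus F'_-V_-.
\]
Thus $G|_{\cH_0}$ is an equivalence. Given $X\in\cH$, choose $X_0\in\cH_0$ and an equivalence $GX_0\simeq GX$. It lifts to a map $X_0\to X$, which is invertible by conservativity. Hence $\cH_0=\cH$.

\emph{Step 2: the open part.} We have $U(\sph X)_a\simeq(UX_a)[t_a^{-1}]$. So $\sph$ preserves motivic equivalences, and the adjunction $\sph\dashv\iota$ descends. This makes $\Sph(\St)_\mot$ the reflective subcategory of $\cH$ on those $X$ for which $UX\to U\sph X$ is invertible. The latter holds exactly when $t_\pm$ are invertible, and Lemma~\ref{lem:cons} applies.

\emph{Step 3: the closed part.} Let $\cK\subset\cH$ be the kernel of the reflection, a stable subcategory. Let $i\colon\Nil(\St)_\mot\to\cK$ be the evident functor. Put $\Theta X=\Cone(N_1X\to N_0X)$. By \eqref{eq:res} there is a natural equivalence
\[
U\Theta X\simeq\cof(UX\to U\sph X).
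\]
So $\Theta$ preserves motivic equivalences and induces a functor $\Theta\colon\cK\to\Nil(\St)_\mot$. The composite $i\Theta$ is the suspension of $\cK$, hence an equivalence.

For $X\in\Nil(\St)$, the exact sequence \eqref{eq:nilres} gives a natural motivic equivalence $\Cone(X\to0)\to\Theta X$. Its source is $X\otimes\Cone(\Sp^\omega\to0)$. By (M1), the tensor action of $\St$ descends to an action of $\Mot$ on $\Nil(\St)_\mot$. The motive of $\Cone(\Sp^\omega\to0)$ is the suspension of the unit, which is invertible. So $\Theta i$ is an equivalence as well, and therefore so is $i$.

It remains to describe $\cK$, which consists of the diagrams with $V_\pm[t_\pm^{-1}]=0$. The element $t$ acts invertibly on the $\bS[t]$-module $\bS[t]/(1+t)$. Hence $1+t$ is invertible on any $\bS[t]$-module $V$ in $\Mot$ with $V[t^{-1}]=0$. For a diagram in $\cK$, the maps $rl$ and $lr$ are therefore invertible, and so is $l$. A diagram with $l$ invertible amounts to the object $V_+$ with the endomorphism $rl$, or equivalently with $t_+$. Since $t_-$ is then conjugate to $t_+$, the description follows.
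\end{proof}

Let $\Sph_n(\St)\subset\Fun(\Adj^{\times n},\St)$ consist of the diagrams that are spherical in each variable. These model perverse schobers on $\bC^n$ with its coordinate stratification \cite{GHM}. The exit path category of this stratification is $((B\bZ)^\triangleleft)^{\times n}$.

\begin{cor}\label{cor:K}
For every $n\geq1$ there is an equivalence $\Sph_n(\St)_\mot\simeq\Cons(\bC^n;\Mot)$, and every constructible sheaf of spectra on $\bC^n$ is the $K$-theory of an object of $\Sph_n(\St)$. In particular, let $l\colon\Phi\rightleftarrows\Psi\colon r$ be a diagram of abelian groups with $1-lr$ invertible. Then it is $K_0$ of a spherical adjunction whose other $K$-groups vanish.
\end{cor}
\begin{proof}
Step 1 above applies to $\Adj^{\times n}$ and $\sQ^{\times n}$. Indeed, the stabilized mapping categories are tensor products of the $\cW(b,a)$, the functor $U$ is monoidal, and a diagram can be resolved by free ones one variable at a time. Applying Step 2 and Lemma~\ref{lem:cons} in each variable gives the first claim.

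View a constructible sheaf of spectra as a diagram $V\colon\sQ^{\times n}\to\Sp$. By (M4) it lifts to $\Mot$, so by Step 1 it has the form $KX$ for some $X\colon\Adj^{\times n}\to\St$. All twists of $X$ act invertibly on $KX\simeq V$. As $K$ is finitary, sphericalizing $X$ in each variable does not change its $K$-theory. For the last claim, take Eilenberg--Mac Lane spectra.
\end{proof}

\section{The twist of the walking adjunction}\label{sec:twist}
It remains to prove Proposition~\ref{prop:key}. By \cite{SS,RV}, $\Adj(+,+)$ is the category $\Delta_+$ of finite ordinals. The category $\Adj(-,+)$ consists of the nonempty finite ordinals and the monotone maps preserving the largest element. In both cases, postcomposition with $rl$ sends $x$ to the ordinal $1+x$ with a new least element $0$, and the unit is the inclusion $x\to1+x$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose first that $a=+$. Write $H(x,y)$ for the set of morphisms in $\Adj(b,+)$, so that $\hom(x,y)=\bS[H(x,y)]$ in $\cW(b,+)$. There are natural cofiber sequences
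\begin{equation}\label{eq:tau}
x\longrightarrow1+x\xrightarrow{\ \tau_x\ }Tx.
\end{equation}
It follows that $\hom(x,Ty)\simeq\bS[H^0(x,1+y)]$, where $H^0$ denotes the set of maps whose image contains $0$.

A monotone map $1+x\to1+y$ has $0$ in its image exactly when it sends $0$ to $0$. Restriction to $x$ is therefore a bijection
\[
H^0(1+x,1+y)\cong H(x,1+y)=H(x,y)\amalg H^0(x,1+y).
\]
Under this bijection, the map $\pi_*\hom(1+x,Ty)\to\pi_*\hom(x,Ty)$ is the projection onto the second summand. So $\tau_x^*$ identifies $\pi_*\hom(Tx,Ty)$ with the free $\pi_*\bS$-module on the classes $\tau_y\circ(1+f)$, for $f\in H(x,y)$. Since $Tf\circ\tau_x\simeq\tau_y\circ(1+f)$, the map $T\colon\hom(x,y)\to\hom(Tx,Ty)$ carries a basis to a basis. Thus $T$ is fully faithful on generators, and hence fully faithful.

The object $w_0$ is initial in $\Adj(b,+)$, so $\hom(w_0,Ty)=0$ for all $y$. By \eqref{eq:tau} and induction, $w_0$ and the image of $T$ generate $\cW(b,+)$. Hence $T$ has a left adjoint. The one-element ordinal $z$ is terminal, so $\hom(Ty,z)=0$ for all $y$. It equals $w_0$ or $1+w_0$, so $z$ and the image of $T$ also generate. Hence $T$ has a right adjoint as well.

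For (2), the sequences \eqref{eq:tau} give $T\cW_{n-1}\subset\cW_n$. By induction, the composite $w_n\to Tw_{n-1}\to\dots\to T^nw_0$ has fiber in $\cW_{n-1}$. In particular, $\cW_n$ is generated by $w_0,Tw_0,\dots,T^nw_0$. Full faithfulness of $T$ gives $\hom(T^nw_0,T^nw_0)\simeq\bS$ and $\hom(T^mw_0,T^nw_0)=0$ for $m<n$. So $(\cW_{n-1},\langle T^nw_0\rangle)$ is a decomposition of $\cW_n$ whose second term is $\Sp^\omega$. This proves (2).

Reversing $2$-cells gives an isomorphism $\Adj^{\mathrm{co}}\cong\Adj$ that exchanges $+$ with $-$ and $l$ with $r$. It induces equivalences $\cW(\pm,-)\simeq\cW(\mp,+)^\op$ that take the cotwist to the twist. We constructed both adjoints of $T$ for $a=+$, so the case $a=-$ follows.
\end{proof}

\begin{rem}\label{rem:sign}
The proof in \cite{AG} that $\sph X$ is spherical uses a ladder whose squares are the naturality squares of $T$ at $T$, and treats these as identity squares. The computation above, which does not use (R2), justifies this. Such a square is induced by an automorphism of $T^2$ in $\cW(a,a)$. This automorphism is a sign, because $\hom(T^2,T^2)\simeq\bS$. A sign is removed by applying its $n$-th power to the $n$-th rung of the ladder.
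\end{rem}

\end{document}
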